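\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Maximal Chebyshev curves by counting points]{A Short Proof of the Classification of Maximal Chebyshev Hyperelliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Hh_d$ be the curve $y^2=\varphi_d(x)$, where $\varphi_d$ is the monic
Chebyshev polynomial of degree $d$. For odd $d$ and characteristic
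$p\equiv1\pmod4$, Tafazolian and Top recently showed that $\Hh_d$ is
supersingular exactly when it is maximal over some finite field, and exactly
when $d$ is a power of a prime $\ell\equiv1\pmod4$ and has $p$ as a
primitive root. We give a short proof by counting points, without complex
multiplication, isogeny factors or torsion points. Stickelberger's theorem
and one Fourier series decide supersingularity, and a congruence modulo
$\ell$ then gives maximality. The same count yields the Frobenius
polynomial, the fields of maximality, and the classification in even degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The number of points of a curve of genus $g$ over $\F_q$ lies between
$q+1-2g\sqrt q$ and $q+1+2g\sqrt q$. The curve is called minimal or maximal
when the lower or the upper value is reached. This paper gives a simpler
proof of the recent determination of the maximal curves in one classical
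family.

For $d\geq1$, define $\varphi_d\in\Z[x]$ by
\[
 \varphi_d(t+t^{-1})=t^d+t^{-d}.
\]
For a prime $p\nmid2d$, the equation $y^2=\varphi_d(x)$ has a smooth
projective model $\Hh_d$ over $\F_p$, of genus $g=\lfloor(d-1)/2\rfloor$.

Maximality of $\Hh_d$ in characteristic $p\equiv3\pmod4$ was settled in
\cite{TT19,DTT25,TT26}. For $p\equiv1\pmod4$, maximal examples of prime
degree were found in \cite[Theorem~3.4.1]{TT26}, and Tafazolian and Top
completed the classification in \cite{TT}. The three theorems below are
theirs and carry the same numbers in \cite{TT}. The first is the main
result.

\begin{theorem}\label{thm:classification}
For an odd integer $d\geq3$ and a prime $p\equiv1\pmod4$ not dividing $d$,
these statements are equivalent:
\begin{enumerate}
\item the Jacobian of $\Hh_d$ is supersingular;
\item there is an $r\geq1$ such that $\Hh_d$ is maximal over $\F_{p^r}$;
\item $d$ is a power of a prime $\ell\equiv1\pmod4$, and $p$ is a primitive
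root modulo $d$.
\end{enumerate}
\end{theorem}

Let $P_d(X)$ denote the characteristic polynomial of Frobenius of
$\Hh_d/\F_p$.

\begin{theorem}\label{thm:frobenius}
Assume that $d=\ell^n$ and $p$ satisfy the conditions of
Theorem~\ref{thm:classification}, and write $m_j=\ell^{j-1}(\ell-1)$. Then
\begin{equation}\label{eq:mainpoly}
 P_{\ell^n}(X)=\prod_{j=1}^n\left(X^{m_j}+p^{m_j/2}\right).
\end{equation}
Over $\F_{p^r}$, the curve is maximal exactly when $r$ is an odd multiple
of $m_n$, and minimal exactly when $r$ is an even multiple of $m_n$.
\end{theorem}

\begin{theorem}\label{thm:even}
For an even integer $d\geq4$ and a prime $p\equiv1\pmod4$ not dividing $d$,
the curve $\Hh_d$ is maximal over $\F_{p^r}$ in the following two cases and
in no other:
\begin{enumerate}
\item $d=4$, $p\equiv5\pmod8$ and $r\equiv2\pmod4$;
\item $d=2\ell^n$ with $\ell\equiv1\pmod4$ prime, $p$ is a primitive root
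modulo $\ell^n$, and $r$ is an odd multiple of $\ell^{n-1}(\ell-1)$.
\end{enumerate}
\end{theorem}

\subsection*{Method}
Substituting $x=t+t^{-1}$ in the point count expresses the Frobenius
eigenvalues as Jacobi sums. By Stickelberger's theorem, supersingularity
for odd $d$ then means that each orbit of $\zeta\mapsto\zeta^p$ on the
nontrivial complex $d$-th roots of unity has as many points to the left of
the imaginary axis as to the right. The Fourier series of $\sgn\cos2\pi x$
and Dirichlet's theorem $L(1,\eta)\neq0$ turn this into condition~(3).
Under that condition each Jacobi sum is a power of $p$ times a fourth root
of unity, and reduction modulo $\ell$ shows that this root is $-1$.

\subsection*{Relation to earlier work}
The proof in \cite{TT} constructs CM factors of the Jacobian in degrees
$\ell^n$ and $\ell_1\ell_2$, finds their CM types, reduces them
equivariantly modulo $p$, and applies the Shimura--Taniyama formula. It
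then obtains maximality from their Tate modules and their $2$-torsion.
These steps are replaced here by Proposition~\ref{prop:jacobi} and
Lemma~\ref{lem:sign}, which need only textbook facts on Gauss sums. We keep
from \cite{TT} the idea that a nonzero $L$-value obstructs a balance
condition on slopes; see also \cite{Aoki} and \cite[\S2]{PU}. Our balance
condition covers all divisors of $d$ at once, so only primitive characters
occur, and prime powers and products of primes need no separate treatment.
In even degree we do not use the maximality criteria of \cite{TT19,DTT25}
on which \cite{TT} relies.

The tools themselves are old. The splitting in Lemma~\ref{lem:brewer} goes
back to Brewer \cite{Brewer}. It extends Dickson's permutation property of
$\varphi_d$, which is used in \cite{TT26} to show that coefficients of
$P_\ell$ vanish. Kodama and Washio \cite{KW} studied the double cover
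$w^2=t^{2d+1}+t$ of $\Hh_d$ through Jacobi sums. For odd $d$,
Proposition~\ref{prop:jacobi} is the numerical counterpart of the
decomposition of the Jacobian of that cover in \cite[Remark~5.5]{TT19}. The
introduction of \cite{TT} points out these Jacobi sums and notes that they
involve Gauss sums of index $2$, whose evaluation that paper avoids. Such
Gauss sums are evaluated in general in \cite{YX}, and fixing their signs by
congruences is a familiar device. The one value we need is derived directly
in Lemma~\ref{lem:sign}.

\section{Preliminaries}\label{sec:prelim}

From now on $p\equiv1\pmod4$ is a prime not dividing $d$, and $q=p^r$. The
letter $v$ stands for a valuation of $\overline\Q\subset\C$ with $v(p)=1$.

\subsection{Frobenius}
By Weil's theorem \cite[Chapter~5]{Stichtenoth}, the $2g$ roots $\alpha$ of
$P_d\in\Z[X]$, taken with multiplicity, have absolute value $\sqrt p$ and
satisfy
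\[
 S_d(q):=q+1-\#\Hh_d(\F_q)=\sum_\alpha\alpha^r.
\]
Thus $\Hh_d$ is maximal over $\F_q$ if and only if $\alpha^r=-\sqrt q$ for
all $\alpha$. The Jacobian is supersingular if and only if $v(\alpha)=1/2$
for all $\alpha$, a condition that does not depend on the choice of $v$.
In particular, maximality implies supersingularity. We also recall that a
finite multiset of nonzero complex numbers is determined by its power sums
of positive exponent.

\subsection{Jacobi sums}
Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. For a
character $\rho$ of $\F_q^\times$, put
\[
 J(\rho)=-\sum_{u\in\F_q^\times}\rho(u)\chi(1+u).
\]
The substitution $u\mapsto u^p$ shows that
\begin{equation}\label{eq:invariance}
 J(\rho^p)=J(\rho).
\end{equation}
Suppose that $\rho^2\neq1$. Then
$J(\rho)=-\rho(-1)G(\rho)G(\chi)/G(\rho\chi)$, where $G$ denotes the Gauss
sum, and $|J(\rho)|^2=q$. If $N$ is the norm from $\F_{q^k}$ to $\F_q$, the
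Hasse--Davenport relation $-G(\rho\circ N)=(-G(\rho))^k$ gives
\begin{equation}\label{eq:HD}
 J(\rho\circ N)=J(\rho)^k.
\end{equation}
For these facts see \cite[Chapters~2 and~11]{BEW}.

Let $\omega$ be a Teichm\"uller character of $\F_q^\times$ for $v$. Every
character is $\rho_x=\omega^{-(q-1)x}$ for a unique
$x\in\frac1{q-1}\Z/\Z$. Stickelberger's theorem \cite[\S6.2]{Washington}
states that $v(G(\rho_x))=\sum_{j=0}^{r-1}\{p^jx\}$, where braces denote
the fractional part. The number $\{y\}+\frac12-\{y+\frac12\}$ is $0$ for
$\{y\}<\frac12$ and $1$ for $\{y\}>\frac12$. Since $\chi=\rho_{1/2}$, we
obtain
\begin{equation}\label{eq:stick}
 v(J(\rho_x))=\frac r2-\frac12\sum_{j=0}^{r-1}\sgn\sin(2\pi p^jx)
 \qquad(2x\notin\Z).
\end{equation}

\subsection{Dirichlet characters}
If $\theta$ is a primitive Dirichlet character modulo $f$, there is a
number $\tau$ of absolute value $\sqrt f$ such that
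\begin{equation}\label{eq:primitive}
 \sum_{a\bmod f}\overline\theta(a)\exp(2\pi ika/f)=\tau\,\theta(k)
 \qquad\text{for all }k\in\Z.
\end{equation}
Dirichlet's theorem states that $L(1,\eta)=\sum_{k\geq1}\eta(k)/k$ is
nonzero for every nonprincipal character $\eta$. See
\cite[Chapters~4 and~9]{Davenport}. The odd character modulo $4$ is denoted
by $\chi_4$.

\section{Frobenius eigenvalues}\label{sec:count}

Put $\delta=\gcd(d,2)$ and
\[
 B_d^{\pm}=\sum_{t\in\F_{q^2},\ t^{q\pm1}=1}\chi(t^d+t^{-d}).
\]
On a cyclic group of order $q\pm1$, the image and the size of the kernel of
$t\mapsto t^d$ are determined by $\gcd(d,q\pm1)$. Hence $B_d^\pm$ depends
on $d$ only through this greatest common divisor.

\begin{lemma}\label{lem:brewer}
One has $S_d(q)=1-\delta-\frac12(B_d^-+B_d^+)$. In particular,
$S_d(q)=S_e(q)$ for $e=\gcd(d,q^2-1)$.
\end{lemma}

\begin{proof}
As $\varphi_d$ is monic, $\Hh_d$ has $\delta$ rational points at infinity,
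so
\[
 \#\Hh_d(\F_q)=q+\delta+\sum_{x\in\F_q}\chi(\varphi_d(x)).
\]
For $x\neq\pm2$, the two solutions of $t+t^{-1}=x$ lie together in exactly
one of the groups $t^{q-1}=1$ and $t^{q+1}=1$. For $x=\pm2$, the single
solution lies in both. So the last sum is $\frac12(B_d^-+B_d^+)$.
\end{proof}

\begin{proposition}\label{prop:jacobi}
Let $q\equiv1\pmod{2d}$, and let $\lambda$ be a character of $\F_q^\times$
of order~$4$. The multiset of the sums
\[
 J(\lambda\psi)\qquad(\psi^{2d}=1,\ \psi^4\neq1)
\]
consists of two copies of the multiset of the powers $\alpha^r$ of the
roots of $P_d$.
\end{proposition}

\begin{proof}
For $t\in\F_q^\times$ we have
$\chi(t^d+t^{-d})=\lambda(t^{2d})\chi(1+t^{2d})$, and the equation
$t^{2d}=u$ has $\sum_{\psi^{2d}=1}\psi(u)$ solutions. Therefore
\[
 B_d^-=-\sum_{\psi^{2d}=1}J(\lambda\psi),
\]
and the same holds with $\delta$ in place of $d$. Moreover
$B_d^+=B_\delta^+$ because $\gcd(d,q+1)=\delta$, and $S_\delta(q)=0$
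because $\Hh_\delta$ has genus $0$. Since $2\delta=\gcd(2d,4)$,
Lemma~\ref{lem:brewer} gives
\[
 2\sum_\alpha\alpha^r=2S_d(q)-2S_\delta(q)=B_\delta^--B_d^-
 =\sum_{\psi^{2d}=1,\ \psi^4\neq1}J(\lambda\psi).
\]
Apply this over $\F_{q^k}$, where the characters involved are those of
$\F_q^\times$ composed with the norm. By \eqref{eq:HD} we get
$2\sum_\alpha\alpha^{rk}=\sum_\psi J(\lambda\psi)^k$ for all $k\geq1$.
\end{proof}

\section{The criterion for supersingularity}\label{sec:ss}

Let $c(x)=\sgn\cos2\pi x$. Its Fourier series
\begin{equation}\label{eq:fourier}
 c(x)=\frac4\pi\sum_{k\geq1}\frac{\chi_4(k)}k\cos2\pi kx
\end{equation}
converges to it at every point. For odd $e\geq1$, exactly
$2\lfloor e/4\rfloor$ of the values $c(a/e)$ with $0<a<e$ equal $1$, and
the others equal $-1$. Hence
\begin{equation}\label{eq:total}
 \sum_{a=1}^{e-1}c(a/e)=0
 \quad\Longleftrightarrow\quad e\equiv1\pmod4.
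\end{equation}

\begin{proposition}\label{prop:ss}
Conditions \emph{(1)} and \emph{(3)} of Theorem~\ref{thm:classification}
are equivalent.
\end{proposition}

\begin{proof}
Choose $q\equiv1\pmod{2d}$. As $d$ is odd, the characters $\lambda\psi$ of
Proposition~\ref{prop:jacobi} are the $\rho_x$ with
$x=\pm\frac14+\frac ad$ and $0<a<d$. Since $p\equiv1\pmod4$, formula
\eqref{eq:stick} becomes
\[
 v(J(\rho_x))=\frac r2\mp\frac12\sum_{j=0}^{r-1}c(p^ja/d).
\]
Call an orbit of multiplication by $p$ on the nonzero elements of
$\frac1d\Z/\Z$ \emph{balanced} if the sum of $c$ over it is zero. The
formula shows that (1) holds if and only if every orbit is balanced.

Assume (3), with $d=\ell^n$. The orbits are the sets of elements of exact
order $\ell^j$, for $1\leq j\leq n$. They are balanced, by \eqref{eq:total}
for $e=\ell^j$ and $e=\ell^{j-1}$.

Conversely, assume that every orbit is balanced. Suppose that $-1$ and $p$
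do not generate $(\Z/d\Z)^\times$. Then some nonprincipal character modulo
$d$ is trivial on both. It is induced by a primitive character $\theta$ of
conductor $f>1$ dividing $d$, with $\theta(-1)=\theta(p)=1$. The nonzero
elements of $\frac1f\Z/\Z$ form a union of orbits, and
$a/f\mapsto\overline\theta(a)$ is constant on each of them. Using
\eqref{eq:fourier}, and then \eqref{eq:primitive} for the even character
$\theta$, we find
\[
 0=\sum_{a=1}^{f-1}\overline\theta(a)c(a/f)
 =\frac4\pi\sum_{k\geq1}\frac{\chi_4(k)}k\,\tau\,\theta(k)
 =\frac{4\tau}\pi L(1,\chi_4\theta).
\]
The character $\chi_4\theta$ is odd, hence nonprincipal, so this
contradicts Dirichlet's theorem. Thus every unit modulo $d$ has the form
$\pm p^j$.

By \eqref{eq:total}, balance also forces every prime divisor of $d$ to be
$1$ modulo $4$. So $-1$ has a square root modulo $d$. Writing this root as
$\pm p^j$ gives $-1\equiv p^{2j}\pmod d$, and therefore $p$ alone generates
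$(\Z/d\Z)^\times$. An odd integer with a primitive root is a prime power,
which proves~(3).
\end{proof}

\section{The sign and the Frobenius polynomial}\label{sec:frob}

\begin{lemma}\label{lem:sign}
Let $d=\ell^n$ and $p$ satisfy condition \emph{(3)} of
Theorem~\ref{thm:classification}, and put $m=\ell^{n-1}(\ell-1)$. Then
$\alpha^m=-p^{m/2}$ for every root $\alpha$ of $P_d$.
\end{lemma}

\begin{proof}
Take $q=p^m$. By Proposition~\ref{prop:jacobi}, we have
$\alpha^m=J(\lambda\psi)$, where $\lambda$ is one of the two characters of
order $4$, and $\psi^d=1$. This sum lies in $\Z[\zeta_{4d}]$. By
\eqref{eq:invariance} it is fixed by $\zeta_{4d}\mapsto\zeta_{4d}^p$, which
generates $\Gal(\Q(\zeta_{4d})/\Q(i))$. So it is a Gaussian integer of norm
$p^m$. By Proposition~\ref{prop:ss}, it has valuation $m/2$ at both primes
of $\Z[i]$ above $p$. Hence
\[
 J(\lambda\psi)=\varepsilon p^{m/2},\qquad\varepsilon\in\{\pm1,\pm i\}.
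\]

Let $\mathfrak l$ be a prime of $\Z[\zeta_{4d}]$ above $\ell$. All $d$-th
roots of unity are $1$ modulo $\mathfrak l$, and the residue field is
$\F_\ell$ because $\ell\equiv1\pmod4$. Because $p\equiv1\pmod4$, we can
write $\lambda=\lambda_0\circ N$ for a character $\lambda_0$ of
$\F_p^\times$ of order $4$. The sum $J(\lambda_0)$ divides $p$ in $\Z[i]$,
so it is nonzero modulo $\mathfrak l$. Since $\ell-1$ divides $m$, formula
\eqref{eq:HD} and Fermat's little theorem give
\[
 \varepsilon p^{m/2}=J(\lambda\psi)\equiv J(\lambda)=J(\lambda_0)^m
 \equiv1\pmod{\mathfrak l}.
\]
But $p^{m/2}\equiv-1\pmod d$, as $p$ is a primitive root. So
$\varepsilon\equiv-1\pmod{\mathfrak l}$. The fourth roots of unity are
distinct modulo $\mathfrak l$, and we conclude that $\varepsilon=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
We noted (2)$\Rightarrow$(1) in Section~\ref{sec:prelim}, and
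(1)$\Rightarrow$(3) is part of Proposition~\ref{prop:ss}. If (3) holds,
Lemma~\ref{lem:sign} says that $\Hh_d$ is maximal over $\F_{p^m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frobenius}]
The two sides of \eqref{eq:mainpoly} agree if their roots have the same
power sums, that is, if
\begin{equation}\label{eq:trace}
 S_{\ell^n}(p^r)=\sum_{\substack{1\leq j\leq n\\ m_j\mid r}}
 m_j(-1)^{r/m_j}p^{r/2}\qquad(r\geq1).
\end{equation}
Fix $r$ and write $\gcd(\ell^n,p^{2r}-1)=\ell^k$. Since $p$ has order $m_j$
modulo $\ell^j$ for $j\leq n$, we have $m_j\mid2r$ exactly when $j\leq k$.
By this and Lemma~\ref{lem:brewer}, neither side of \eqref{eq:trace}
changes when $n$ is replaced by $k$. Both sides vanish if $k=0$. So we may
assume that $m_n\mid2r$. Note that the quotients $m_n/m_j$ are odd.

If $m_n\mid r$, Lemma~\ref{lem:sign} shows that both sides equal
$(\ell^n-1)(-1)^{r/m_n}p^{r/2}$. Otherwise every $2r/m_j$ is odd, and the
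sum on the right is empty. In that case Lemma~\ref{lem:sign} gives
$\alpha^{2r}=-p^r$ for all $\alpha$. The integer $\sum_\alpha\alpha^r$ is
then a sum of purely imaginary numbers, hence zero. This proves
\eqref{eq:trace}.

Finally, $m_1+\dots+m_n=2g$. So the right side of \eqref{eq:trace} has
absolute value $2gp^{r/2}$ exactly when $m_n\mid r$, and its sign is then
$(-1)^{r/m_n}$. This gives the fields of maximality and minimality.
\end{proof}

\section{The case of even degree}\label{sec:even}

For $e\mid d$, the map $(x,y)\mapsto(\varphi_{d/e}(x),y)$ is a covering
$\Hh_d\to\Hh_e$ over $\F_p$. A curve covered over $\F_q$ by a maximal curve
is maximal \cite[Proposition~6]{Lachaud}. So if $\Hh_d$ is maximal over
$\F_q$, then so is $\Hh_e$.

\begin{lemma}\label{lem:double}
If $e$ is even and $q\equiv1+2e\pmod{4e}$, then $S_{2e}(q)=S_e(q)$.
\end{lemma}

\begin{proof}
We have $B_{2e}^+=B_e^+$ because $\gcd(2e,q+1)=\gcd(e,q+1)=2$. The group of
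$e$-th powers in $\F_q^\times$ has order $(q-1)/e\equiv2\pmod4$. It is
therefore the disjoint union of the group of $2e$-th powers and its
negative. As $\chi(-1)=1$, the function $\chi(u+u^{-1})$ is even, and it
follows that $B_{2e}^-=B_e^-$. Now apply Lemma~\ref{lem:brewer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
We begin with $d=4$. If $p\equiv1\pmod8$, then
Proposition~\ref{prop:jacobi} and \eqref{eq:stick}, with $q=p$, give
$v(\alpha)\in\{0,1\}$, so $\Hh_4$ is never maximal. If $p\equiv5\pmod8$,
then $S_4(p)=S_2(p)=0$ by Lemma~\ref{lem:double}. Thus $P_4(X)=X^2+p$, and
$\Hh_4$ is maximal over $\F_{p^r}$ exactly when $r\equiv2\pmod4$. For these
fields $q\equiv9\pmod{16}$, so $S_8(q)=S_4(q)=-2\sqrt q$. As $\Hh_8$ has
genus $3$ and covers $\Hh_4$, it is never maximal.

Now let $d>4$, and suppose that $\Hh_d$ is maximal over $\F_{p^r}$. Then
$8\nmid d$, so the odd part $e$ of $d$ is at least $3$. By
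Theorems~\ref{thm:classification} and~\ref{thm:frobenius}, we have
$e=\ell^n$ with $\ell\equiv1\pmod4$, the prime $p$ is a primitive root
modulo $e$, and $r$ is an odd multiple of $m=\ell^{n-1}(\ell-1)$. In
particular $4\mid r$, so $\Hh_4$ is not maximal over $\F_{p^r}$. Hence
$d=2e$, and we are in case~(2).

Conversely, in case~(2) put $e=\ell^n$ and $q=p^m$. By
Proposition~\ref{prop:jacobi} for $\Hh_{2e}$, it suffices to prove
\[
 J(\kappa\psi)=-p^{m/2}\qquad(\kappa^4=1,\ \psi^e=1,\ \psi\neq1).
\]
For $\kappa$ of order $4$, this follows from Proposition~\ref{prop:jacobi}
and Lemma~\ref{lem:sign} for $\Hh_e$. For $\kappa\in\{1,\chi\}$, the sum
lies in $\Z[\zeta_e]$ and is rational by \eqref{eq:invariance}, so it
equals $\pm p^{m/2}$. Modulo $1-\zeta_e$ it is congruent to
\[
 J(\kappa)=-\sum_{u\in\F_q^\times}\chi(1+u^{\pm1})=1.
\]
Since $p^{m/2}\equiv-1\pmod\ell$, the sum is $-p^{m/2}$.
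\end{proof}

\begin{remark}
Theorems~\ref{thm:classification}--\ref{thm:even} give the three rows with
$p\equiv1\pmod4$ of the classification in \cite[Table~1]{TT}. The other two
rows concern $p\equiv3\pmod4$. For $d\geq3$ and $q$ a power of such a prime
$p\nmid d$, they say that $\Hh_d$ is maximal over $\F_{q^2}$ exactly when
$q\equiv-1$ or $1+2d\pmod{4d}$ for odd $d$, and exactly when
$q\equiv-1\pmod{2d}$ for even $d$. These are earlier results, which
\cite{TT} quotes from \cite[Proposition~4.1.1]{TT26} and
\cite{TT19,DTT25}. They are neither used nor reproved here.
\end{remark}

\end{document}
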